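\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\title{Necessary and sufficient conditions for fractional Poincar\'e and logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the weights for which Gressman's nonlocal Poincar\'e inequality holds on a measure space of subexponential growth, and in particular on a space of homogeneous type. The condition is pointwise, does not depend on $p$, and requires no regularity: from every point, an associated random walk must be able to double the size of the weight in a bounded number of steps. We identify the largest weight allowed on the left-hand side and show that the growth hypothesis is optimal. On doubling geodesic spaces we also characterize the probability measures which satisfy the Poincar\'e inequality for an arbitrary radially decreasing jump kernel and, for a class of singular kernels including the fractional ones, those which satisfy generalized logarithmic Sobolev inequalities.
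\end{abstract}

\section{Introduction}

\subsection{Background}

This paper determines which weights admit an inequality of the form
\begin{equation}\label{main}
\int_X |f|^p W_+\,d\mu \lesssim E_p(f):=\int_X\left[\frac{1}{\mu(B_x)}\int_{B_x}|f(x)-f(y)|^p\,d\mu(y)\right]W(x)\,d\mu(x),
\end{equation}
where the $B_x$ are unit balls in a measure space $(X,\mu)$. It also answers the same question for kernels which are singular or have infinite range.

Inequalities in which the weight and the kernel are unrelated were first studied by Mouhot, Russ, and Sire \cite{mrs}, for tempered fractional kernels on $\R^d$ and weights satisfying a differential inequality. Gressman \cite{gressman} proved \eqref{main} on spaces whose volume growth has exponential rate at most $\lambda_0$. His hypothesis, called admissibility, is that for some $\lambda>\lambda_0$, $\epsilon>0$, and $s\in[0,1)$,
\begin{equation}\label{adm}
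\epsilon\,[W_+(x)]^s\sup_{y\in B_x^*}\mu(B_y)\le\int_{B_x^*}[W(z)]^s\chi_{W(z)\ge\lambda W_+(x)}\,d\mu(z)
\end{equation}
outside a small exceptional set.\footnote{Here $B_x^*$ is the set of centers of the balls containing $x$. In the statement in \cite{gressman} the point $y$ ranges over $B_x$, while the proof uses $y\in B_x^*$. For symmetric balls there is no difference.} He also deduced logarithmic Sobolev inequalities from \eqref{main}. On $\R^d$, further criteria were found by F.-Y.~Wang and J.~Wang \cite{ww} for stable kernels, by Chen and J.~Wang \cite{cw1} and J.~Wang \cite{wang} for more general positive kernels, and by Chen and J.~Wang \cite{cw2} for fractional kernels of finite range.

All of these criteria are sufficient conditions, although several are sharp on model families of weights. The equivalent conditions known to us are isoperimetric or capacitary \cite{ls,ww2}, and must be checked on every measurable set. Our aim is a criterion which is necessary and sufficient and which is checked one point or one ball at a time, as the criteria of Muckenhoupt \cite{muck} and Bobkov and G\"otze \cite{bg} are for the classical inequalities on the line.

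\subsection{The main theorems}

Let $(X,\mu)$ be a $\sigma$-finite measure space and let $U\subset X\times X$ contain the diagonal. Following \cite{gressman}, put $B_x:=\{y:(x,y)\in U\}$ and $B_y^*:=\{x:(x,y)\in U\}$, and let $B_x^n$ be the set of points which can be reached from $x$ by $n$ steps in $U$. We assume that the relations $y\in B_x^n$ are measurable, that $0<\mu(B_x)<\infty$, and that
\begin{equation}\label{growth}
\mu(B_x^n)\le C\lambda_0^n\mu(B_x)
\end{equation}
for all $x$ and $n$. The growth is \emph{subexponential} if \eqref{growth} holds for every $\lambda_0>1$, with $C$ depending on $\lambda_0$. This is the case in spaces of homogeneous type. The exponent $p$ always lies in $[1,\infty)$, and constants implied by $\lesssim$ and $\approx$ do not depend on the function, point, or set under consideration.

For a measurable weight $W\ge0$, define
\begin{gather*}
k(x,y):=\frac{\chi_U(x,y)W(x)}{\mu(B_x)}+\frac{\chi_U(y,x)W(y)}{\mu(B_y)},\\
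D(x):=\int k(x,y)\,d\mu(y)=W(x)+\int_{B_x^*}\frac{W(z)}{\mu(B_z)}\,d\mu(z).
\end{gather*}
Our only assumption on $W$ is that $D$ is finite almost everywhere. Let $Z_0,Z_1,\ldots$ be the Markov chain with transition probabilities
\[
P(x,dy):=k(x,y)\,d\mu(y)/D(x).
\]
It is reversible with respect to $d\nu:=D\,d\mu$. Starting from $\nu$-almost any point it therefore avoids any given $\nu$-null set, and such sets will be ignored. The \emph{height} $h(x)$ is the largest median of $\min\{D(x),D(Z_1)\}$ when $Z_0=x$.

Fix a measurable set $X_0$, possibly empty. We say that $W$ \emph{ascends at rate} $\lambda>1$ if there are $N\ge1$ and $\epsilon>0$ such that, for $\nu$-almost every $x\notin X_0$,
\begin{equation}\label{asc}
\Prob_x\bigl(Z_n\in X_0\text{ or }h(Z_n)\ge\lambda^Nh(x)\text{ for some }1\le n\le N\bigr)\ge\epsilon .
\end{equation}
By the strong Markov property, \eqref{asc} persists when $(N,\epsilon)$ is replaced by $(mN,\epsilon^m)$. We call $W$ \emph{ascending} if it ascends at some rate. Equivalently, \eqref{asc} holds for some $N$ and $\epsilon$ with $2$ in place of $\lambda^N$.

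\begin{theorem}\label{t1}
Suppose that $U$ is symmetric and that the growth is subexponential, and let $W_+\ge W$. Then \eqref{main} holds for all $f\in L^p(W\,d\mu)$ vanishing on $X_0$ if and only if $W$ is ascending and $W_+\lesssim D$ almost everywhere outside $X_0$.

If the growth is only assumed to satisfy \eqref{growth}, these conditions remain sufficient provided that $W$ ascends at some rate $\lambda>\lambda_0$.
\end{theorem}

The second result is a one-step condition for which symmetry is not needed. It contains the main theorem of \cite{gressman}, extends it to the endpoint $s=1$, and gives the optimal weight on the left.

\begin{theorem}\label{t2}
Assume \eqref{growth}, and let $W_+\ge W$. Suppose that $X_0\times X_0\subset U$ and that $W_+(x)\mu(B_y)\lesssim W(y)\mu(X_0)$ for $x,y\in X_0$. Suppose also that, for some $\lambda>\lambda_0$ and $\epsilon>0$,
\begin{equation}\label{endpoint}
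\epsilon W_+(x)\le\int_{B_x^*}\frac{W(z)}{\mu(B_z)}\chi_{W_+(z)\ge\lambda W_+(x)}\,d\mu(z)\qquad(x\notin X_0).
\end{equation}
Then $\int|f|^p(W_++D)\,d\mu\lesssim E_p(f)$ for every measurable $f$ such that $\int_{X_0}f\,d\mu=0$ and $f\to0$ uniformly as $W_+\to\infty$.
\end{theorem}

With more geometry, the random walk can be removed from the criterion and general kernels can be allowed. In the next two theorems $X$ is a geodesic metric space with open balls $B(x,r)$, the measure $\mu$ is doubling, and $\omega$ is an arbitrary Borel probability measure, which takes the place of $W\,d\mu$. Let $\sigma$ be a nonzero measure on $(0,\infty)$ for which
\[
\kappa(r):=\int\min\{1,s/r\}^p\,d\sigma(s)
\]
is finite, and set
\begin{gather*}
\rho_x(u):=\int_{s>u}\frac{d\sigma(s)}{\mu(B(x,s))},\\
\E(f):=\iint|f(x)-f(y)|^p\rho_x(\dist(x,y))\,d\mu(y)\,d\omega(x).
\end{gather*}
On $\R^d$ this gives every kernel $\rho(|x-y|)$ with $\rho$ nonincreasing and $\int\min\{1,|z|^p\}\rho(|z|)\,dz<\infty$; take $d\sigma(s)=-|B(0,s)|\,d\rho(s)$. The Poincar\'e inequality is now
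\begin{equation}\label{poin}
\inf_{c}\int|f-c|^p\,d\omega\lesssim\E(f)\qquad\text{for all bounded Borel }f .
\end{equation}

A \emph{$\delta$-partition} is a partition of $X$ into Borel cells $Q$ with $B(x_Q,\delta/2)\subset Q\subset B(x_Q,\delta)$, whose centers $x_Q$ form a maximal $\delta$-separated set. Two cells are \emph{adjacent} if their centers are at distance at most $2-6\delta$, and a \emph{chain} is a sequence of successively adjacent cells. For a ball $B=B(x,r)$, put
\[
\T(B):=\kappa(r)\,\omega(3B)+\mu(B)\int_{X\setminus3B}\rho_z(\dist(z,x)-2r)\,d\omega(z).
\]

\begin{theorem}\label{t3}
\textup{(a)} Suppose that the support of $\sigma$ is bounded, and scale the metric so that its maximum is $1$. Then \eqref{poin} holds if and only if there are a $\delta$-partition with $\delta<\frac1{20}$, a cell $Q_*$, and constants $N$ and $\epsilon>0$ with the following property. Every cell $Q$ of positive $\omega$-mass begins a chain of at most $N$ steps whose cells all have mass at least $\epsilon\omega(Q)$, and whose last cell either is $Q_*$ or has mass at least $2\omega(Q)$.

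\textup{(b)} Suppose that the support of $\sigma$ is unbounded. Then \eqref{poin} holds if and only if $\omega(B)\lesssim\T(B)$ for all balls $B$ with $\omega(2B)\le\frac34$.
\end{theorem}

\begin{theorem}\label{t4}
Suppose that $\sigma$ has infinite mass and that $\kappa(r)\lesssim\sigma([r,\infty))$ for small $r$. Let $\psi:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded, with $\psi(2t)\lesssim\psi(t)$. Then
\begin{equation}\label{logsob}
\int|f|^p\psi(|f|^p)\,d\omega\lesssim\E(f)+1
\end{equation}
holds for all bounded Borel $f$ with $\int|f|^pd\omega=1$ if and only if
\begin{equation}\label{test}
\omega(B)\,\psi\!\left(\frac1{\omega(2B)}\right)\lesssim\T(B)
\end{equation}
for all balls $B$ of positive mass and radius at most $1$.
\end{theorem}

\subsection{Comments and examples}

1. The median in the definition of $h$ discounts tall, thin spikes of $W$. On a graph of bounded degree with counting measure there are no such spikes, and $h\approx D$. There $W$ is ascending exactly when every $x\notin X_0$ with $D(x)>0$ is joined, either to $X_0$ or to a vertex where $D\ge2D(x)$, by a path of bounded length whose edges $uv$ satisfy $W(u)+W(v)\gtrsim D(x)$. For example, on $\mathbb Z$ with $X_0=\{0\}$, the weight equal to $e^{-|n|}$ for even $n$ and to $0$ for odd $n$ is ascending. No weight comparable to it satisfies \eqref{adm}, since it has a strict local maximum at each even integer.

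2. Theorem \ref{t1} also characterizes the inequality modulo constants. Suppose that $\int W d\mu<\infty$, that $X_0\times X_0\subset U$ and $\mu(X_0)>0$, and that $W\approx D\approx1$ on $X_0$. Then
\[
\inf_c\int|f-c|^pW\,d\mu\lesssim E_p(f)
\]
holds for all bounded $f$ if and only if $W$ is ascending. Indeed, if $c$ is the $\mu$-mean of $f$ on $X_0$, then $\int_{X_0}|f-c|^pd\nu\lesssim E_p(f)$ by Jensen's inequality, and the theorem can be applied to $(f-c)\chi_{X\setminus X_0}$. Conversely, if $f$ vanishes on $X_0$, then $|c|^p\lesssim\int|f-c|^pW d\mu$ for every $c$. This gives \eqref{main} with $W_+=W$ for indicator functions, which suffices by lemma \ref{cheeger} below.

3. Condition \eqref{adm} implies \eqref{endpoint}, because wherever $W(z)\ge\lambda W_+(x)$ we have $W(z)\ge[W(z)]^s[W_+(x)]^{1-s}$ and $W_+(z)\ge\lambda W_+(x)$. The requirement $\lambda>\lambda_0$ cannot be relaxed in either theorem. Orient the $(b+1)$-regular tree, $b\ge2$, so that each vertex has one parent and $b$ children, and let $W=W_+$ be $b$ times larger at a parent than at its child. Then \eqref{growth}, \eqref{asc}, and \eqref{endpoint} hold with $\lambda=\lambda_0=b$ and $X_0=\emptyset$. If $f$ is the indicator of the first $n$ generations below $x$, the two sides of \eqref{main} are comparable to $nW(x)$ and $W(x)$.

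4. One would like a local criterion valid on every space satisfying \eqref{growth}, but none exists. With $W\equiv1$ and $X_0=\emptyset$, the inequality of theorem \ref{t1} holds on the $3$-regular tree and fails on every finite $3$-regular graph. These spaces satisfy \eqref{growth} with the same constants, and when the girth is large they cannot be told apart on balls of a given radius. Moreover, among graphs, subexponential growth is exactly the right hypothesis for theorem \ref{t1}:

\begin{proposition}
If a connected graph of bounded degree does not have subexponential growth, then there are $X_0$ and an ascending weight $W$ for which \eqref{main} fails with $W_+=W$.
\end{proposition}

\begin{proof}
The sequence $v(n):=\max_x\#B_x^n$ is submultiplicative, so $b:=\lim v(n)^{1/n}$ exists, and $b>1$ by hypothesis. Fix $a\in(1,b)$. For each $n$, the set $F$ of vertices $x$ with $\#B_x^n\ge a^n$ is infinite. Otherwise, cut each geodesic into pieces of length $n$. At most $\#F$ of the pieces begin in $F$, so $v(jn)\le(j+1)v(n)^{\#F}a^{jn}$ for all $j$, which gives $b\le a$.

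We may therefore choose $x_n$ with $\#B_{x_n}^n\ge a^n$ so that the balls $B_{x_n}^{2n+1}$ are disjoint. At distance $j$ from $x_n$, let $W:=a^{-j/2}$ if $j\le n$, and $W:=a^{-n/2}v(1)^{-2(j-n)}$ if $n<j\le2n$. Let $W:=0$ elsewhere. Put $A_n:=B_{x_n}^{2n}\setminus\{x_n\}$ and $X_0:=X\setminus\bigcup_nA_n$. On $A_n$ we have $D\approx W$, and a step toward $x_n$ multiplies $W$ by at least $a^{1/2}$, so $W$ is ascending. However $\int_{A_n}W d\mu\ge(a^n-1)a^{-n/2}\to\infty$, while $E_p(\chi_{A_n})\lesssim1$.
\end{proof}

5. The condition in theorem \ref{t3}(a) involves neither $p$ nor $\sigma$. Thus the Poincar\'e inequality for the kernel $|z|^{-d-\alpha}\chi_{|z|<1}$ of \cite{cw2} holds for exactly the same measures as the one for $\chi_{|z|<1}$. The proof also shows that the range can then be reduced from $1$ to $1-\delta$. When $d\omega=e^{-V}dx$ with $V$ Lipschitz, the condition says that for some $R$,
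\[
\inf_{B(x,R)}V\le V(x)-1\qquad\text{for all large }|x|.
\]
Part (b) covers the stable and tempered stable kernels of \cite{mrs,ww,cw1}. The two parts are different in kind: for a kernel of range $1$, two equal atoms at distance $3$ satisfy the condition in (b) but not \eqref{poin}.

6. On $\R^d$, the hypothesis on $\sigma$ in theorem \ref{t4} holds if the kernel is not integrable and $u^{d+\alpha}\rho(u)$ is nondecreasing near $0$ for some $\alpha<p$. This allows fractional kernels as well as logarithmic perturbations of $|z|^{-d}$. Theorem \ref{t4} does not contain the second theorem of \cite{gressman}, which gives a sufficient condition on more general spaces. For $p=2$ and $\psi(t)=\log(e+t)$, Rothaus' lemma \cite{rothaus} shows that \eqref{poin} and \eqref{logsob} together are equivalent to the usual logarithmic Sobolev inequality $\mathrm{Ent}_\omega(f^2)\lesssim\E(f)$. That inequality is therefore characterized by theorems \ref{t3} and \ref{t4}.

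As an illustration, take the kernel $|z|^{-d-\alpha}\chi_{|z|<1}$ with $0<\alpha<2$, and let $d\omega=c\,e^{-a|x|\log(1+|x|)}dx$. Let $B=B(x,r)$, where $r\le1$ and $R:=|x|$ is large. Then $\log(1/\omega(2B))\lesssim R\log R+\log(1/r)$. The mass near the point of $B(x,1+2r)$ closest to the origin gives $\T(B)/\omega(B)\gtrsim r^{-\alpha}+R^{a'}$ for each $a'<a$. On the other hand, for $r=1/\log R$ one has $\log(1/\omega(2B))\approx R\log R$ and $\T(B)/\omega(B)\lesssim R^a$. Hence the logarithmic Sobolev inequality holds if and only if $a>1$. This is the borderline case $\theta=1$ of \cite[Example 1.2(3)]{cw2}, which the rates obtained there do not decide.

\section{The proofs of theorems \ref{t1} and \ref{t2}}

The necessity in theorem \ref{t1} comes from converting an $L^2$ estimate into a pointwise one at a subexponential cost. The same principle underlies the results of Sturm \cite{sturm} and of Bauer, Hua, and Keller \cite{bhk} on $L^p$-independence of spectra. The sufficiency develops Gressman's idea of moving mass toward larger values of the weight.

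We first observe that the weight $D$ comes for free. Integrating $|f(y)|^p\le2^{p-1}(|f(x)|^p+|f(x)-f(y)|^p)$ against $\chi_U(x,y)W(x)/\mu(B_x)$ gives
\begin{equation}\label{free}
\int|f|^pd\nu\le2^p\left(\int|f|^pW d\mu+E_p(f)\right).
\end{equation}
Note also that $E_p(f)=\frac12\iint|f(x)-f(y)|^pk(x,y)\,d\mu\,d\mu$. In particular
\[
E_p(\chi_A)=|\partial A|:=\int_A\int_{X\setminus A}k\,d\mu\,d\mu\le\nu(A).
\]
Apart from its use of \eqref{free}, the next lemma is the standard Cheeger inequality \cite{ls}.

\begin{lemma}\label{cheeger}
For the class of functions in theorem \ref{t1}, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \eqref{main} holds with $W_+=W$ for some $p$;
\item[\textup{(ii)}] $\nu(A)\lesssim|\partial A|$ for all $A\subset X\setminus X_0$ with $\nu(A)<\infty$;
\item[\textup{(iii)}] \eqref{main} holds with $W_+=D$ for every $p$.
\end{enumerate}
\end{lemma}

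\begin{proof}
To pass from (i) to (ii), apply (i) and \eqref{free} to $\chi_A$. Assume (ii), and let $E_p(f)<\infty$, so that $f\in L^p(\nu)$ by \eqref{free}. Applying (ii) to the sets $\{|f|^p>t\}$, integrating in $t$, and using H\"older's inequality gives
\begin{align*}
\int|f|^pd\nu\lesssim E_1(|f|^p)&\le\frac p2\iint|f(x)-f(y)|\max\{|f(x)|,|f(y)|\}^{p-1}k\,d\mu\,d\mu\\
&\le p\,E_p(f)^{1/p}\left(\int|f|^pd\nu\right)^{1-1/p}.
\end{align*}
This proves (iii), which trivially implies (i).
\end{proof}

The height is designed to have two competing properties. One step of the walk spreads over a set of $\nu$-measure at least a multiple of $h(x)\mu(B_x)$, and yet the sets on which $h$ is small have small $\nu$-measure.

\begin{lemma}\label{height}
Let $U$ be symmetric and put $G_x:=\{y:\min\{D(x),D(y)\}\ge h(x)\}$. Then $P(x,G_x)\ge\frac12$, and for $y\in G_x$ the density of $P(x,\cdot)$ with respect to $\nu$ satisfies
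\begin{equation}\label{dens}
\frac{k(x,y)}{D(x)D(y)}\lesssim\frac{\chi_U(x,y)}{h(x)\mu(B_x)}\approx\frac{\chi_U(x,y)}{h(x)\mu(B_y)}.
\end{equation}
Moreover, uniformly in $x$ and $n$,
\begin{equation}\label{vol}
\int_{B_x^n}\frac{d\nu}{h}\lesssim\lambda_0^n\mu(B_x).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $h(x)$ is a median. If $(x,y)\in U$, then $B_x\subset B_y^2$ and $B_y\subset B_x^2$, so $\mu(B_x)\approx\mu(B_y)$. Hence $k(x,y)\lesssim(D(x)+D(y))/\mu(B_x)$, which gives \eqref{dens}.

For a walk started at $y$, we also have $\min\{D(y),D(Z_1)\}\le h(y)$ with probability at least $\frac12$. Therefore
\[
\frac{D(y)}{h(y)}\le2\int\left(\frac1{D(y)}+\frac1{D(z)}\right)k(y,z)\,d\mu(z).
\]
Integrate over $y\in B_x^n$ with respect to $\mu$. In the second term $z$ lies in $B_x^{n+1}$, and $\int k(y,z)\,d\mu(y)=D(z)$. The result is thus at most $4\mu(B_x^{n+1})$.
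\end{proof}

\begin{proof}[Proof of theorem \ref{t1}]
Suppose first that \eqref{main} holds. Testing it on indicator functions gives $\int_AW_+d\mu\lesssim\nu(A)$ for $A\subset X\setminus X_0$, so $W_+\lesssim D$ almost everywhere outside $X_0$.

By lemma \ref{cheeger} there is $\gamma\in(0,1)$ such that
\[
\langle g-Pg,g\rangle_\nu=E_2(g)\ge\gamma\|g\|_{L^2(\nu)}^2
\]
for all real $g\in L^2(\nu)$ vanishing on $X_0$. For $A\subset X\setminus X_0$, the operator $P_Ag:=\chi_AP(\chi_Ag)$ is self-adjoint on $L^2(\nu)$ and satisfies $|\langle P_Ag,g\rangle_\nu|\le\langle P_A|g|,|g|\rangle_\nu$. Its norm is therefore at most $1-\gamma$.

Choose $\lambda_0>1$ with $(1-\gamma)\lambda_0^{1/2}<1$. Fix $x$ and $N$, and let
\[
A:=\{y\in B_x^N\setminus X_0:h(y)<2h(x)\}.
\]
By \eqref{vol}, $\nu(A)\lesssim\lambda_0^Nh(x)\mu(B_x)$. Let $u$ be the $\nu$-density of the restriction of $P(x,\cdot)$ to $G_x$. Since $\int u\,d\nu\le1$, \eqref{dens} gives $\|u\|^2_{L^2(\nu)}\lesssim[h(x)\mu(B_x)]^{-1}$. By Cauchy--Schwarz,
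\[
\Prob_x(Z_1\in G_x\text{ and }Z_1,\ldots,Z_N\in A)=\langle u,P_A^{N-1}\chi_A\rangle_\nu\lesssim(1-\gamma)^{N-1}\lambda_0^{N/2},
\]
with a constant independent of $x$ and $N$. Fix $N$ so that this probability is at most $\frac14$. Since $P(x,G_x)\ge\frac12$, one of $Z_1,\ldots,Z_N$ lies outside $A$ with probability at least $\frac14$. All of these points lie in $B_x^N$, so $W$ is ascending.

For the converse, suppose that \eqref{asc} holds with $\lambda>\lambda_0$. When the growth is subexponential, this can be arranged for any ascending weight. We may take $N$ as large as we please, at the cost of decreasing $\epsilon$, and it suffices to verify (ii) of lemma \ref{cheeger}.

Let $A\subset X\setminus X_0$ have finite measure and start the walk at $x\in A$. Let $\tau$ be the first $n\ge1$ for which $Z_n\in X_0$ or $h(Z_n)\ge\lambda^Nh(x)$. Let $\pi(x)$ be the probability that the walk leaves $A$ by time $N+1$. The event
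\[
\{\tau\le N,\ Z_{\tau+1}\in G_{Z_\tau}\}
\]
has probability at least $\frac12\Prob_x(\tau\le N)$. On this event, either the walk leaves $A$ by time $N+1$, or $h(Z_\tau)\ge\lambda^Nh(x)$ and $Z_{\tau+1}\in A\cap G_{Z_\tau}\cap B_x^{N+1}$. By the strong Markov property and \eqref{dens}, the second alternative has probability at most $\Prob_x(\tau\le N)\,b(x)$, where
\[
b(x):=\frac{C_1}{\lambda^Nh(x)}\int_{A\cap B_x^{N+1}}\frac{d\nu(z)}{\mu(B_z)}
\]
and $C_1$ does not depend on $N$ or $\epsilon$. Dividing by $\Prob_x(\tau\le N)\ge\epsilon$, we obtain
\begin{equation}\label{key}
\tfrac12\le\epsilon^{-1}\pi(x)+b(x).
\end{equation}

Now integrate over $A$. A walk which leaves $A$ by time $N+1$ has $Z_n\in A$ and $Z_{n+1}\notin A$ for some $0\le n\le N$. Since $\nu$ is invariant, $\int_A\pi\,d\nu\le(N+1)|\partial A|$. By Fubini's theorem and \eqref{vol},
\[
\int_Ab\,d\nu\le\frac{C_1}{\lambda^N}\int_A\frac1{\mu(B_z)}\left[\int_{B_z^{N+1}}\frac{d\nu}{h}\right]d\nu(z)\le C_2\left(\frac{\lambda_0}{\lambda}\right)^N\nu(A),
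\]
where $C_2$ does not depend on $N$ or $\epsilon$. For large $N$ this is at most $\frac14\nu(A)$, and \eqref{key} gives $\nu(A)\le4\epsilon^{-1}(N+1)|\partial A|$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2}]
We iterate an averaging operator as in \cite{gressman}. The use of Jensen's inequality in place of the Lyapunov lemma of that paper is what permits $s=1$.

If $x\notin X_0$ and $W_+(x)>0$, let $\Pi(x,dz)$ be the measure integrated in \eqref{endpoint}, normalized to have mass one. Otherwise let $\Pi(x,\cdot):=0$. Then
\begin{equation}\label{pione}
W_+(x)\Pi(x,dz)\le\frac{\chi_U(z,x)W(z)}{\epsilon\mu(B_z)}\,d\mu(z).
\end{equation}
Each step of $\Pi$ multiplies $W_+$ by at least $\lambda$. Applying \eqref{pione} to the last of $n$ steps therefore gives
\[
W_+(x)\Pi^n(x,dz)\le\frac{\chi_{B_z^n}(x)W(z)}{\epsilon\lambda^{n-1}\mu(B_z)}\,d\mu(z).
\]
Write $\|\cdot\|$ for the norm of $L^p(W_+d\mu)$. Jensen's inequality and \eqref{growth} now yield $\|\Pi^ng\|^p\lesssim(\lambda_0/\lambda)^n\|g\|^p$ for all $g\ge0$.

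Take $g(x):=\int|f(x)-f(z)|\,\Pi(x,dz)+\chi_{X_0}(x)|f(x)|$. By \eqref{pione}, the first term has norm at most $(E_p(f)/\epsilon)^{1/p}$. For the second, the hypotheses on $X_0$ and $f$ give
\[
\int_{X_0}|f|^pW_+d\mu\le\int_{X_0}\int_{X_0}|f(x)-f(y)|^p\frac{W_+(x)}{\mu(X_0)}\,d\mu(y)\,d\mu(x)\lesssim E_p(f).
\]
Wherever $W_+>0$ we have $|f|\le g+\Pi|f|$, and hence $|f|\le\sum_{j<n}\Pi^jg+\Pi^n|f|$. The last term tends to zero pointwise, since $\Pi^n(x,\cdot)$ is carried by the set where $W_+\ge\lambda^nW_+(x)$. Consequently $\|f\|\le\sum_j\|\Pi^jg\|\lesssim E_p(f)^{1/p}$, and \eqref{free} finishes the proof.
\end{proof}

\section{The proof of theorem \ref{t3}(a)}

In this section and the next, $f_F$ denotes the $\mu$-mean of $f$ on $F$, and
\[
e_sf(x):=\frac1{\mu(B(x,s))}\int_{B(x,s)}|f(x)-f(y)|^pd\mu(y),\qquad\E_s(f):=\int e_sf\,d\omega .
\]
Thus $\E(f)=\int\E_s(f)\,d\sigma(s)$. If $\phi$ takes values in $[0,1]$ and has Lipschitz constant $1/r$, then for every $x$
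\begin{equation}\label{lip}
\int e_s\phi(x)\,d\sigma(s)\le\kappa(r).
\end{equation}
By doubling, there is an exponent $q$ such that a ball of radius $R\ge\delta$ contains at most $C(R/\delta)^q$ centers of a $\delta$-partition. We will also use the annular decay property of doubling length spaces (Buckley \cite{buckley}): there are $C,\beta>0$ such that
\begin{equation}\label{annular}
\mu\bigl(B(x,s)\setminus B(x,(1-\theta)s)\bigr)\le C\theta^\beta\mu(B(x,s))
\end{equation}
for all $x\in X$, $s>0$, and $0<\theta<1$.

Suppose first that the chain condition holds. We use a path argument of the familiar type (see, e.g., \cite{ds}), with constants which may depend on $\delta$. Let $\E_Q$ be the part of $\E(f)$ coming from $x\in Q$. Suppose that $F$ is a ball of radius $\delta$ with $\dist(x,y)<1-\delta$ for all $x\in Q$ and $y\in F$. For such $x$ and $y$,
\[
\rho_x(\dist(x,y))\ge\frac{\sigma((1-\delta,1])}{\mu(B(x,1))}\gtrsim\frac1{\mu(F)},
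\]
and so $\int_Q|f-f_F|^pd\omega\lesssim\E_Q$. This applies to $F=B(x_Q,\delta)$, in which case we write $a_Q:=f_F$. If $Q$ and $Q'$ are adjacent, it also applies, for both cells, to the ball centered at a midpoint of $x_Q$ and $x_{Q'}$. Hence
\begin{equation}\label{cells}
\int_Q|f-a_Q|^pd\omega\lesssim\E_Q,\qquad\min\{\omega(Q),\omega(Q')\}\,|a_Q-a_{Q'}|^p\lesssim\E_Q+\E_{Q'}.
\end{equation}
Subtract a constant from $f$ so that $a_{Q_*}=0$.

Concatenate $m$ of the given chains, stopping if $Q_*$ is reached. In this way each $Q$ of positive mass is joined to a cell $\widehat Q$ in at most $mN$ steps, through cells of mass at least $\epsilon\omega(Q)$, and either $\widehat Q=Q_*$ or $\omega(\widehat Q)\ge2^m\omega(Q)$. By \eqref{cells},
\[
\omega(Q)|a_Q|^p\le C_m\sum_{Q'\text{ in the chain}}\E_{Q'}+2^{p-1-m}\omega(\widehat Q)|a_{\widehat Q}|^p .
\]
A given cell lies on at most $C(2mN/\delta)^q$ of these chains. Choose $m$ so that $2^{p-1-m}C(2mN/\delta)^q\le\frac12$, and sum over $Q$. Since $f$ is bounded, the last term can be absorbed, and we obtain $\sum_Q\omega(Q)|a_Q|^p\lesssim\E(f)$. Together with \eqref{cells}, this proves \eqref{poin}.

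Conversely, assume \eqref{poin} and take a $\delta$-partition. For a nonempty collection $S$ of cells, let $S^+$ consist of the cells outside $S$ which are adjacent to a cell of $S$. We claim that if $\delta$ is small enough, there is $\eta\in(0,1)$ such that
\begin{equation}\label{expand}
\omega(S^+)\ge\eta\,\omega(S)\qquad\text{whenever }\omega(S\cup S^+)\le\tfrac12 .
\end{equation}
To see this, let $f$ be the function of the distance to the set of centers of $S$ which equals $1$ up to distance $1-8\delta$, vanishes from distance $1-7\delta$ on, and is linear in between. There are three kinds of points.
\begin{itemize}
\item If $x$ lies outside $S\cup S^+$, then $f$ vanishes on $B(x,1)$, so $x$ contributes nothing to $\E(f)$.
\item If $x$ lies in $S$, then $f=1$ on $B(x,1-9\delta)$. By \eqref{annular}, $\int e_sf(x)\,d\sigma(s)\le C(9\delta)^\beta\sigma([\frac12,1])$.
\item If $x$ lies in $S^+$, then $\int e_sf(x)\,d\sigma(s)\le\kappa(\delta)$ by \eqref{lip}.
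\end{itemize}
Since $f=1$ on $S$ and $f=0$ on a set of mass at least $\frac12$, inequality \eqref{poin} gives
\[
2^{-p}\omega(S)\lesssim\delta^\beta\omega(S)+\kappa(\delta)\omega(S^+),
\]
with a constant independent of $\delta$. This proves \eqref{expand} for small $\delta$, and we fix such a $\delta$.

Let $M_N:=C(2N/\delta)^q$ bound the number of cells within $N$ steps of a given cell. Choose $N$ with $(1+\eta/2)^N>2M_N$, and put $\epsilon:=\eta/(2M_N)$. Let $Q$ be a cell of positive mass with $\omega(B(x_Q,2N+1))\le\frac12$. Let $S_n$ be the collection of cells which can be reached from $Q$ in at most $n$ steps using only cells of mass at least $\epsilon\omega(Q)$. Every cell of $S_n^+$ either belongs to $S_{n+1}$ or has mass less than $\epsilon\omega(Q)$. For $n<N$, \eqref{expand} therefore gives
\[
\omega(S_{n+1})\ge(1+\eta)\omega(S_n)-\epsilon M_N\omega(Q)\ge(1+\eta/2)\omega(S_n).
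\]
Thus $\omega(S_N)>2M_N\omega(Q)$, and some cell of $S_N$ has mass greater than $2\omega(Q)$, as required.

Only finitely many cells have $\omega(B(x_Q,2N+1))>\frac12$, since each such ball meets a fixed ball of mass greater than $\frac12$. The cells of positive mass form a connected graph, for otherwise some component $S$ would have $0<\omega(S)\le\frac12$ and $\omega(S^+)=0$, contrary to \eqref{expand}. Let $Q_*$ be any cell of positive mass, and join each of the finitely many remaining cells to it within this graph. After $N$ is increased and $\epsilon$ decreased, the chain condition holds for every cell of positive mass. \qed

\section{Infinite range and logarithmic Sobolev inequalities}

For $B=B(x,r)$, let $\phi_B(y):=\min\{1,(2-\dist(x,y)/r)_+\}$. This function equals $1$ on $B$ and vanishes outside $2B$. Use \eqref{lip} at points of $3B$, and use the monotonicity of $\rho_z$ and doubling at points $z\notin3B$. This gives
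\begin{equation}\label{tent}
\E(\phi_B)\lesssim\T(B).
\end{equation}
Theorems \ref{t3}(b) and \ref{t4} thus say that it is enough to test the inequalities on the functions $\phi_B$. Both follow from the next lemma. Norms in this section are those of $L^p(\omega)$, and we will use the inequality $\kappa(r/a)\le a^p\kappa(r)$ for $a\ge1$.

\begin{lemma}\label{local}
There is a constant $C_0\ge1$, depending only on $p$ and the doubling constant, with the following property. Let $t,L,s>0$ and $r:=s/10$, and suppose that $\kappa(r)\le L/(2C_0)$. Suppose also that $L\,\omega(B)\le\T(B)$ for every ball $B$ of radius $r$ with $\omega(2B)\le\frac32t$. Then every bounded Borel function $f$ with $\omega(\{f\ne0\})\le t$ satisfies
\[
\|f\|^p\le2C_0\bigl(\E_s(f)+L^{-1}\E(f)\bigr).
\]
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $p$ and the doubling constant. Cover $X$ by the balls of radius $r$ centered on a maximal $r$-separated set. Their triples have bounded overlap. Fix one of them, $B=B(x,r)$, with $\omega(B)>0$. Let $a:=f_{3B}$, and let $\Omega$ be the $\mu$-mean of $|f-a|^p$ on $3B$. For $z\in3B$ we have $3B\subset B(z,s)\subset13B$, so
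\begin{equation}\label{osc}
|f(z)-a|^p+\Omega\lesssim e_sf(z)\qquad(z\in3B).
\end{equation}
In particular,
\begin{equation}\label{ball}
\int_B|f|^pd\omega\lesssim\int_Be_sf\,d\omega+\omega(B)|a|^p .
\end{equation}
If $\omega(2B)>\frac32t$, then $f$ vanishes on at least a third of the mass of $2B$, and \eqref{osc} gives $\omega(B)|a|^p\lesssim\int_{2B}e_sf\,d\omega$.

Suppose instead that $\omega(2B)\le\frac32t$. Write $\T(B)=\int\Gamma\,d\omega$, where $\Gamma:=\kappa(r)$ on $3B$ and $\Gamma(z):=\mu(B)\rho_z(\dist(z,x)-2r)$ elsewhere. For $z\in3B$, \eqref{osc} gives
\begin{equation}\label{near}
\Gamma(z)|a|^p\lesssim\kappa(r)\bigl(e_sf(z)+|f(z)|^p\bigr).
\end{equation}
For $z\notin3B$, let $F$ be the ball of radius $r/4$ whose center lies on a geodesic from $x$ to $z$, at distance $5r/2$ from $x$. Then $F\subset3B$ and $\mu(F)\approx\mu(B)$, and every $y\in F$ satisfies
\[
r/4\le\dist(z,y)\le\dist(z,x)-2r .
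\]
Hence $\Gamma(z)\lesssim\mu(F)\rho_z(\dist(z,y))$ on $F$. Averaging the inequality
\[
|a|^p\lesssim|a-f(y)|^p+|f(y)-f(z)|^p+|f(z)|^p
\]
over $y\in F$, we find
\begin{equation}\label{far}
\Gamma(z)|a|^p\lesssim\Gamma(z)\Omega+R_B(z),
\end{equation}
where
\[
R_B(z):=\int_{3B}\Bigl(|f(y)-f(z)|^p+|f(z)|^p\chi_{\dist(z,y)\ge r/4}\Bigr)\rho_z(\dist(z,y))\,d\mu(y).
\]
Note that
\begin{equation}\label{tail}
\int_{\dist(z,y)\ge r/4}\rho_z(\dist(z,y))\,d\mu(y)\le\sigma((r/4,\infty))\le4^p\kappa(r).
\end{equation}
In particular $\Gamma$ is bounded and $\T(B)$ is finite.

Integrate \eqref{near} and \eqref{far} with respect to $\omega$, and multiply by $\omega(B)/\T(B)\le1/L$. Since $\omega(B)\Omega\lesssim\int_Be_sf\,d\omega$ by \eqref{osc}, and since $\kappa(r)\le L$, the result is
\[
\omega(B)|a|^p\lesssim\int_{3B}e_sf\,d\omega+\frac{\kappa(r)}L\int_{3B}|f|^pd\omega+\frac1L\int R_B\,d\omega .
\]
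This estimate now holds in both cases. Insert it in \eqref{ball} and sum over $B$. Bounded overlap and \eqref{tail} give
\[
\|f\|^p\le C_0\left(\E_s(f)+L^{-1}\E(f)+L^{-1}\kappa(r)\|f\|^p\right),
\]
and the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}(b)]
If $\omega(2B)\le\frac34$, then $\inf_c\|\phi_B-c\|^p\ge2^{-p}\omega(B)/4$. The condition is therefore necessary, by \eqref{tent}.

Conversely, suppose that $L\,\omega(B)\le\T(B)$ whenever $\omega(2B)\le\frac34$. Since $\kappa(r)\to0$ as $r\to\infty$, we can fix $s_0$ with $\kappa(s_0/10)\le L/(2C_0)$. By hypothesis $\sigma([s_0,\infty))>0$, and for each $f$ there is some $s\ge s_0$ with $\E_s(f)\le\E(f)/\sigma([s_0,\infty))$. Lemma \ref{local} with $t=\frac12$ then shows that $\|f\|^p\lesssim\E(f)$ whenever $\omega(\{f\ne0\})\le\frac12$. For a general bounded real $f$ with $\omega$-median $c$, apply this to $(f-c)_+$ and $(f-c)_-$.
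\end{proof}

\begin{proof}[Proof of theorem \ref{t4}]
Apply \eqref{logsob} to $\phi_B/\|\phi_B\|$. Since $\|\phi_B\|^p\le\omega(2B)$, we obtain
\[
\omega(B)\psi(1/\omega(2B))\lesssim\E(\phi_B)+\omega(2B).
\]
The right-hand side is $\lesssim\T(B)$ by \eqref{tent}, because $\kappa(r)\ge\kappa(1)>0$ for $r\le1$. This proves \eqref{test}.

Conversely, assume \eqref{test}. Since $\psi$ is doubling, there is $c>0$ such that, with $L:=c\,\psi(1/t)$, we have $L\,\omega(B)\le\T(B)$ for all balls of radius at most $1$ with $\omega(2B)\le\frac32t$. The function $\kappa$ is continuous and tends to infinity at $0$. For small $t$ we can therefore choose $s_0$ with $\kappa(s_0)=10^{-p}L/(2C_0)$, and $s_0\to0$ as $t\to0$. The hypothesis on $\sigma$ and the finiteness of $\sigma((1,\infty))$ give $\sigma([s_0,1])\gtrsim L$ for small $t$. For each $f$ there is then some $s\in[s_0,1]$ with $\E_s(f)\lesssim\E(f)/L$, and this $s$ satisfies $\kappa(s/10)\le L/(2C_0)$. By lemma \ref{local}, there is $t_0>0$ such that
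\begin{equation}\label{fk}
\psi(1/t)\|f\|^p\lesssim\E(f)\qquad\text{whenever }\omega(\{f\ne0\})\le t\le t_0 .
\end{equation}

It remains to apply Maz'ya's truncation method (see \cite{bcls}). Let $\|f\|=1$, and put $f_j:=\min\{(|f|-2^j)_+,2^j\}$. Then $\omega(\{f_j\ne0\})\le2^{-jp}$. We also have $\sum_j\E(f_j)\le\E(f)$, because $\sum_j|f_j(x)-f_j(y)|\le|f(x)-f(y)|$. Fix $j_0$ with $2^{-j_0p}\le t_0$. For $j\ge j_0$, \eqref{fk} gives
\[
\int_{2^{j+1}\le|f|<2^{j+2}}|f|^p\psi(|f|^p)\,d\omega\lesssim\psi(2^{jp})\|f_j\|^p\lesssim\E(f_j).
\]
The set where $|f|<2^{j_0+1}$ contributes at most $\psi(2^{(j_0+1)p})$. Summing over $j$ proves \eqref{logsob}.
\end{proof}

\end{document}
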